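\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\RST}{\textbf{RST}}

\begin{document}

\title{Rainbow spanning trees in randomly coloured $G_{k-out}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanning tree of an edge-coloured graph is rainbow if no colour is repeated on it. Bal, Frieze and Pra\l{}at showed that, for $k\ge 2$, the random graph $G_{k-out}$ on $n$ vertices with a random balanced colouring in at least $n-1$ colours contains such a tree with high probability. We give a short proof of their theorem by counting the edges that cross a vertex partition.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
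\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A set of edges in an edge-coloured graph is called \emph{rainbow} if it contains at most one edge of each colour. Frieze and McKay~\cite{FM} found the moment at which a rainbow spanning tree appears in the randomly coloured random graph process. Bal, Bennett, Frieze and Pra\l{}at~\cite{BBFP} considered the variant in which each edge receives several colours, and Bradshaw~\cite{Br} treated random subgraphs of dense regular graphs. This note concerns the corresponding theorem of Bal, Frieze and Pra\l{}at~\cite{BFP} for $G_{k-out}$.

Throughout, $n$ is large, and an event holds \emph{with high probability} (\emph{w.h.p.}) if its probability is $1-o(1)$ as $n\to\infty$. The constants implicit in $O(\cdot)$ are absolute.

To generate $G_{k-out}$, every vertex $v\in[n]=\{1,\ldots,n\}$ picks a uniformly random $k$-element subset of $[n]\setminus\{v\}$, independently of the other vertices, and is joined to its members. Two vertices that pick each other are joined twice, so there are exactly $kn$ edges. Next, fix a list of $kn$ colours in which each of $q$ available colours occurs $\lfloor kn/q\rfloor$ or $\lceil kn/q\rceil$ times. Assigning the entries of this list to the edges by a uniformly random bijection gives the coloured multigraph $G_{k,q}$. We abbreviate ``rainbow spanning tree'' to \RST.

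\begin{theorem}[Bal, Frieze and Pra\l{}at~\cite{BFP}]\label{th1}
Let $k\ge 2$ and $q\ge n-1$. Then w.h.p.\ $G_{k,q}$ contains a \RST.
\end{theorem}

Neither hypothesis can be weakened, because a spanning tree has $n-1$ edges and $G_{1-out}$ is w.h.p.\ disconnected.

The proof in~\cite{BFP} reduces the problem to $k=2$ and $q=n-1$ by two monotonicity arguments, one of which uses contiguity of random regular graphs. It then verifies a condition from Edmonds' matroid intersection theorem for every set of colours, with different arguments for small, intermediate and large sets.

We also use Edmonds' theorem, but we do nearly all of the work before the edges are coloured. A first moment estimate shows that, in any vertex partition, every part but at most one sends out at least $k$ edges. So a partition into $p+1$ parts is crossed by at least $kp$ edges. On the other hand, $p-1$ colours cover at most $kp$ edges. A partition can obstruct a \RST\ only if both bounds are attained, and this leaves so few partitions that a geometric series finishes the proof. No reduction in $k$ or $q$ is needed, and all sizes of colour sets are treated together. The failure probability we obtain is $O(1/n)$, uniformly in $2\le k\le n-1$ and $q\ge n-1$.

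Two of the ingredients have uncoloured predecessors. By the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{T}, the lower bound $kp$ says that $G_{k-out}$ has $k$ edge-disjoint spanning trees, which is a result of Frieze and \L{}uczak~\cite{FL}. We prove the bound afresh because we need the case of equality. For that case we use the fact that a random $k$-out digraph has a unique minimal closed set, of linear size. This goes back to Grusho~\cite{G} (see also Cai and Devroye~\cite{CD}), and it too is proved below in the form required. Edmonds' theorem is the only result that we quote without proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Thin Sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Direct each edge of $G_{k-out}$ away from the vertex that picked it, and write $d^+(S)$ for the number of edges directed from $S$ to $[n]\setminus S$. Call a non-empty set $S$ \emph{thin} if $d^+(S)\le k$, and \emph{closed} if $d^+(S)=0$. A single vertex sends out $k$ edges, and a pair of vertices sends out at least $2(k-1)\ge k$. Thus
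\begin{equation}\label{eq:small}
d^+(S)\ge k\qquad\text{whenever } |S|\in\{1,2\}.
\end{equation}

\begin{lemma}\label{lem:thin}
With probability $1-O(1/n)$, the following hold in $G_{k-out}$.
\begin{enumerate}[(a)]
\item At most $n/12$ sets of size $2$ are thin.
\item No set $S$ with $3\le |S|\le n/3$ is thin.
\item Any two thin sets of size greater than $n/3$ intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
Let each vertex make its $k$ choices one at a time, without replacement. Fix a set $S$ of size $s$. Given all earlier choices, a choice made by a vertex of $S$ after some of its choices have landed in $S$ is only less likely to land there. Precisely, $j\le s-1$ prescribed choices of one vertex of $S$ all lie in $S$ with probability $\prod_{i=1}^{j}\frac{s-i}{n-i}\le (s/n)^j$, and for $j\ge s$ the probability is zero. If $S$ is thin, then some $ks-k$ of the $ks$ choices made by its vertices lie in $S$. Using $\binom{ks}{k}\le(es)^k$, we obtain
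\[
\Pr(S\text{ is thin})\le\binom{ks}{k}\bfrac{s}{n}^{k(s-1)}\le\brac{en\bfrac{s}{n}^{s}}^k.
\]
Since $\min\{1,x^k\}\le x^2$ for all $x\ge0$, it follows that
\begin{equation}\label{eq:thin}
\Pr(S\text{ is thin})\le e^2n^2\bfrac{s}{n}^{2s}.
\end{equation}

As $\binom ns\le(en/s)^s$, the expected number of thin sets of size $s$ is at most $e^2n^2(es/n)^s$. For $s=2$ this is $4e^4$, so (a) fails with probability $O(1/n)$ by Markov's inequality. The probability that (b) fails is at most
\[
\sum_{3\le s\le n/3}e^2n^2\bfrac{es}{n}^s\le\frac{e^5}{n}\sum_{s\ge3}s^3\bfrac{e}{3}^{s-3}=O(1/n).
\]

For (c), let $A,B$ be disjoint sets of sizes $\alpha n\le\beta n$ with $\alpha>1/3$. Then $\alpha\in[1/3,1/2]$ and $\beta\in[1/3,2/3]$. The function $f(x)=x^{2x}$ is convex, with $f(1/3)<f(1/2)=1/2$ and $f(2/3)<3/5$. Hence $f(\alpha)\le1/2$ and $f(\beta)\le3/5$. The vertices of $A$ and of $B$ make their choices independently, and there are at most $3^n$ pairs $(A,B)$. By~\eqref{eq:thin}, the probability that (c) fails is at most
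\[
3^n\cdot e^4n^4\bfrac12^n\bfrac35^n=e^4n^4\bfrac{9}{10}^n=O(1/n).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Tight Partitions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our partitions are unordered and have non-empty parts. An edge \emph{crosses} a partition of $[n]$ if its ends lie in different parts. A partition into $p+1$ parts is \emph{tight} if exactly $kp$ edges cross it. The next lemma is deterministic.

\begin{lemma}\label{lem:tight}
Suppose that (a)--(c) hold, and let $1\le p\le n-1$. Then every partition of $[n]$ into $p+1$ parts is crossed by at least $kp$ edges, and at most $(3/4)^p\binom np$ of these partitions are tight.
\end{lemma}

\begin{proof}
By (b) and (c), at most one part is a thin set of size at least $3$. Name the parts $V_0,V_1,\ldots,V_p$ so that this part, if it exists, is $V_0$. For $i\ge1$ we then have $d^+(V_i)>k$ if $|V_i|\ge3$, and $d^+(V_i)\ge k$ otherwise, by~\eqref{eq:small}. The number of crossing edges is therefore
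\[
\sum_{i=0}^p d^+(V_i)\ge kp.
\]
Moreover, equality forces $V_0$ to be closed and $V_1,\ldots,V_p$ to be thin sets of size at most $2$.

To count the tight partitions, fix a closed set $K$ of minimum size. (One exists, since $[n]$ is closed.) By~\eqref{eq:small} and (b), every closed set has more than $n/3$ vertices. In a tight partition, $K\cap V_0$ is therefore non-empty by (c). No edge is directed out of $K\cap V_0$, so the minimality of $K$ gives $K\subseteq V_0$. Consequently, each of $V_1,\ldots,V_p$ is either a single vertex outside $K$ or a thin pair. By (a), the number $m$ of such sets satisfies $m\le 2n/3+n/12=3n/4$. The parts $V_1,\ldots,V_p$ determine the partition, so the number of tight partitions is at most
\[
\binom mp\le\bfrac mn^p\binom np\le\bfrac34^p\binom np.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rainbow Spanning Trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

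Let $r_1,r_2$ be the rank functions of two matroids on a finite set $E$. Edmonds' matroid intersection theorem~\cite{E} states that the largest size of a set independent in both matroids equals
\[
\min_{X\subseteq E}\big(r_1(X)+r_2(E\setminus X)\big).
\]
We need the following standard consequence, found in Schrijver~\cite{Sch} and Suzuki~\cite{Suz}. Equivalent conditions are the starting point of~\cite{FM} and~\cite{BFP}. Call a vertex partition into $p+1\ge2$ parts \emph{bad} if at most $p-1$ colours occur on its crossing edges.

\begin{lemma}\label{lem:criterion}
An edge-coloured multigraph $([n],E)$ with no \RST\ has a bad partition.
\end{lemma}

\begin{proof}
The forests and the rainbow sets are the independent sets of two matroids on $E$. Here $r_1(X)$ is $n$ minus the number of components of $([n],X)$, and $r_2(X)$ is the number of colours on $X$. If there is no \RST, then Edmonds' theorem gives a set $X$ with $r_1(X)+r_2(E\setminus X)\le n-2$. Partition $[n]$ into the components of $([n],X)$, and let $p+1$ be their number. Then $r_1(X)=n-p-1$, so $r_2(E\setminus X)\le p-1$ and in particular $p\ge1$. All crossing edges lie in $E\setminus X$, so this partition is bad.
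\end{proof}

We now prove Theorem~\ref{th1}. Expose $G_{k-out}$ but not its colouring. By Lemma~\ref{lem:thin}, at a cost of $O(1/n)$ in probability, we may regard it as a fixed graph satisfying (a)--(c). By Lemma~\ref{lem:criterion}, it remains to rule out bad partitions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\texorpdfstring{$q\ge n$}{q at least n}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Each colour is used at most $\lceil kn/q\rceil\le k$ times. By Lemma~\ref{lem:tight}, a partition into $p+1$ parts has at least $kp$ crossing edges, and these carry at least $p$ colours. Hence no partition is bad, however the colours are assigned.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\texorpdfstring{$q=n-1$}{q = n-1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a set $J$ of colours, let $E_J$ be the set of edges whose colour is in $J$. Now each colour is used at least $k$ times. If $|J|=p-1$, then $n-p$ colours lie outside $J$, and so
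\[
|E_J|\le kn-k(n-p)=kp.
\]
Suppose that a partition into $p+1$ parts is bad, and let $F$ be its set of crossing edges. Then $F\subseteq E_J$ for some $J$ of size $p-1$, while $|F|\ge kp$ by Lemma~\ref{lem:tight}. It follows that the partition is tight and that $F=E_J$.

For a fixed $J$, the set $E_J$ has a fixed size and is uniformly distributed among the edge sets of that size. So it equals a given set of $kp$ edges with probability at most $1/\binom{kn}{kp}$. Also $\binom{kn}{kp}\ge\binom np^k\ge\binom np^2$, as one sees by choosing $p$ elements from each of $k$ blocks of size $n$. Summing over the tight partitions counted in Lemma~\ref{lem:tight} and over the sets $J$, we get
\[
\Pr(\text{some partition is bad})
\le\sum_{p=1}^{n-1}\bfrac34^p\,\frac{\binom np\binom{n-1}{p-1}}{\binom np^2}
=\sum_{p=1}^{n-1}\bfrac34^p\frac pn\le\frac{12}{n}.
\]
This proves Theorem~\ref{th1}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
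\section{Matchings and Hamilton Cycles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The argument for $q\ge n$ shows more than was required: w.h.p.\ \emph{every} colouring of $G_{k-out}$ that uses each colour at most $k$ times admits a \RST. The randomness of the colouring is used only when $q=n-1$.

Bal, Frieze and Pra\l{}at~\cite{BFP} also ask how many colours are needed for a rainbow perfect matching in $G_{2,q}$, and for a rainbow Hamilton cycle in $G_{3,q}$. Our method does not address these questions, since Lemma~\ref{lem:criterion} relies on spanning trees being the bases of a matroid.

\end{document}
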